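# Limits on the minority-spin current in half-metallic Heusler films with site disorder and non-ferromagnetic interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much site disorder the spin-polarized current of a half-metallic film can tolerate. In any stationary state, the minority current across a surface inside the film is bounded by a sum over pairs of defects on opposite sides, plus terms due to hot carriers and to interactions in the perfect crystal. The defects may be resonant, interacting and inelastic, and the interface layers may be non-ferromagnetic. For random defects of concentration $c$ in a thick film, the defect contribution is at most $\exp(-\mathrm{const}\cdot c^{-1/3})$. The exponent $1/3$ is optimal. It improves to $2/3$ for defects without a level near the Fermi energy. The work is theoretical, and no measurements or numerical calculations are reported.

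## 1. Introduction

Half-metallic Heusler compounds are attractive for magnetoelectronics because only one spin direction should conduct. Geiersbach, Bergmann and Westerholt [1] grew films and multilayers of Co₂MnSi, Co₂MnGe and Co₂MnSn. From the magnetization they inferred site disorder at low growth temperatures and a non-ferromagnetic layer of about 0.7 nm at each interface. They concluded that both threaten the spin polarization, and left open how much disorder is tolerable.

Since then, a polarization of 93% has been measured by photoemission on Co₂MnSi [2]. The tolerance question has mostly been studied through calculated densities of states. A few percent of disorder puts states into the gap of NiMnSb [3]. In the Co-based compounds, Co antisites are harmful, whereas Mn antisites and B2 disorder are much less so [4–6].

States in the gap need not carry current, however. Spin-selective localization has been proposed as a source of polarization [7] and examined with the Kubo formula for particular alloys [8]. For semiconductors, a law of the form $\exp(-\mathrm{const}\cdot c^{-1/3})$ is familiar from hopping theory [9,10], which starts from rate equations for localized states. Transport along impurity chains in thin barriers has been estimated in [11,12]. Spectral sum rules have been used to bound heat currents in junctions [13]. We borrow the percolation picture and the use of a sum rule from these works. We know of no earlier bound on the minority current that starts from the many-body Hamiltonian and assumes neither localization nor weak coupling at the defects.

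In the first part of this paper we derive such a bound for every arrangement of defects. In the second part we apply it to random antisites and to B2 disorder, show that the concentration dependence is optimal, and return to the films of [1].

## 2. Model and methods

**Host.** The crystal is a Bravais lattice of cells $x$, each of volume $v$ and with $m$ minority orbitals. It is laterally periodic with area $S$, and $z$ is the growth direction. We write $r_{xy}$ for distances, $B_{xy}$ for the cell blocks of a matrix $B$, and $\Pi_x$ for the projector on a cell. The norms $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the operator, trace and Hilbert–Schmidt norms. We set $\hbar=1$ and $E_F=0$.

The ideal minority Hamiltonian $H_0$ is real, bounded and of range $r_0$. Its spectrum lies in $|E|\ge w+\Delta$, with $w,\Delta>0$. We call $W=[-w,w]$ the gap window.

Let $\gamma_\pm$ be rectangles in $\pm\mathrm{Re}\,\zeta\ge w$ that enclose the upper and lower parts of the spectrum at distance at least $\Delta$. Let $|\gamma|$ be the larger perimeter. The resolvent $G(\zeta)=(\zeta-H_0)^{-1}$ obeys

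$$\|G_{xy}(\zeta)\|\le g_0e^{-\kappa r_{xy}},\qquad \zeta\in W\cup\gamma_\pm. \tag{1}$$

This is the Combes–Thomas estimate [14]. It holds with $g_0=2/\Delta$ whenever $\sup_x\sum_y\|(H_0)_{xy}\|(e^{\kappa r_{xy}}-1)\le\Delta/2$, and does not need periodicity. Any larger $\kappa$ for which (1) holds may be used.

**Film.** The core of the film is the region $0<z<d$. It lies inside a slightly thicker slab $\Lambda$ of cells. Outside $\Lambda$, where the dead layers and electrodes are, the Hamiltonian is arbitrary. It couples to $\Lambda$ by hopping to cells outside the core.

Within $\Lambda$, the hopping between cells is spin-diagonal, bounded and of range $r_0$. Its minority part is $h=H_0+V$. Every other electronic term involves the electrons of a single cell and conserves their number. This allows for potentials, Hubbard and Hund interactions, spin–orbit coupling, and coupling to phonons or local moments. A reservoir attached to a cell counts as part of that cell.

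A cell is *defective* if it lies outside the core or within a distance $a$ of a point defect. Otherwise it is *regular*. For $x\ne y$, $V_{xy}$ vanishes unless both cells are defective.

**State.** The state is any stationary state, possibly far from equilibrium. For the minority operators $c_\alpha$, which we set to zero outside $\Lambda$, Bochner's theorem defines positive matrix measures:

$$\langle c_\beta^\dagger c_\alpha(t)\rangle=\int e^{-iEt}N_{\alpha\beta}(dE),\qquad \langle c_\alpha(t)c_\beta^\dagger\rangle=\int e^{-iEt}\bar N_{\alpha\beta}(dE).$$

The spectral measure $A=N+\bar N$ obeys the sum rule $A(\mathbb R)=1_\Lambda$.

Deviations from ideal motion are described by the source operators $\xi_\alpha=i\dot c_\alpha-\sum_\beta(H_0)_{\alpha\beta}c_\beta$. With $M=E-H_0$, their spectral measure is $MA(dE)M$. We define the weights

$$u_x=\int_{\mathbb R}\mathrm{Tr}\,\Pi_xMA(dE)M=\sum_{\alpha\in x}\langle\{\xi_\alpha,\xi_\alpha^\dagger\}\rangle,\qquad u_x^W=\int_W\mathrm{Tr}\,\Pi_xMA(dE)M .$$

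We assume $u_x\le U^2$ everywhere and $u_x\le\lambda^2U^2$ on regular cells, with $0\le\lambda\le1$. Thus $\lambda$ measures the interactions and spin mixing of the perfect crystal. It is zero for a mean-field host without spin–orbit coupling.

Minkowski's inequality and the sum rule give

$$\sqrt{u_x^W}\le w\sqrt m+\|\Pi_xH_0\|_2, \tag{2}$$

however strong the defect is.

Finally, $\varepsilon$ is an upper bound on the number of hot carriers per core cell:

$$\mathrm{Tr}\,\Pi_x\big[N(E>w)+\bar N(E<-w)\big]\le\varepsilon .$$

In thermal equilibrium one can take $\varepsilon=me^{-w/k_BT}$. Such a term is unavoidable, since excited carriers conduct even in a perfect crystal.

**Cuts.** A cut divides the cells into a set $\mathcal L\supset\{z\le0\}$ and a set $\mathcal R\supset\{z\ge d\}$. We require all pairs across it with $r_{xy}\le r_0$ to lie in the core. Let $\chi$ be the indicator of $\mathcal R$, and let $\sum'$ run over $x\in\mathcal L$, $y\in\mathcal R$. The minority particle current across the cut is

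$$I_\downarrow=\mathrm{Tr}\,JN(\mathbb R),\qquad J=i[h,\chi]=J_0+i[V,\chi],\qquad J_0=i[H_0,\chi].$$

If $I=I_\uparrow+I_\downarrow\neq0$ is the total current, its polarization $P$ on this surface satisfies $|1-P|=2|I_\downarrow/I|$.

## 3. Results and discussion

### 3.1 Films with arbitrary defects

Put $g_{xy}=\sup_{E\in W}\|G_{xy}(E)\|$, and define the capacity of a cut as

$$C_W={\sum}'\Big(g_{xy}\sqrt{u^W_xu^W_y}+m\|V_{xy}\|\Big).$$

**Theorem 1.** *For every cut and every stationary state the following hold.*

*(a) If a Hermitian matrix measure $X$ satisfies $-A\le X\le A$, then $|\mathrm{Tr}\,JX(W)|\le2C_W$. In particular, the minority current carried at energies in $W$ is at most $2C_W$.*

*(b) The whole minority current obeys*

$$|I_\downarrow|\le2C_W+{\sum}'\Big(\frac{g_0|\gamma|}{\pi w}e^{-\kappa r_{xy}}\sqrt{u_xu_y}+2m\|V_{xy}\|+2\varepsilon\|h_{xy}\|\Big). \tag{3}$$

For $\lambda=0$ only pairs of defective cells enter, apart from the hot-carrier term. The cut can therefore be chosen to pass between the defects.

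*Proof.* Let $B$ be Hermitian and $-Y\le X\le Y$. We first show that

$$|\mathrm{Tr}\,i[B,\chi]X|\le2{\sum}'\|B_{xy}\|\sqrt{\mathrm{Tr}\,Y_{xx}\,\mathrm{Tr}\,Y_{yy}}. \tag{4}$$

Write $X=Y^{1/2}X'Y^{1/2}$ with $\|X'\|\le1$, and $[B,\chi]=(1-\chi)B\chi-\chi B(1-\chi)$. Then (4) follows from

$$\|Y^{1/2}\Pi_xB\Pi_yY^{1/2}\|_1\le\|B_{xy}\|\,\|\Pi_xY^{1/2}\|_2\,\|\Pi_yY^{1/2}\|_2 .$$

For measures and energy-dependent $B$, we apply (4) to the densities with respect to $\mathrm{Tr}\,A(dE)$ and integrate with the Cauchy–Schwarz inequality.

(a) For $E\in W$ we have $MG(E)=1$, and hence

$$J_0=i[\chi,M]=M\,i[G(E),\chi]\,M .$$

Apply (4) with $B=G(E)$ to $-MAM\le MXM\le MAM$. This bounds the contribution of $J_0$ by $2\sum'g_{xy}\sqrt{u_x^Wu_y^W}$. Since $\mathrm{Tr}\,A_{xx}(W)\le m$, (4) bounds the contribution of $i[V,\chi]$ by $2m\sum'\|V_{xy}\|$.

(b) Let $\sigma(E)=1$ for $E\ge0$ and $\sigma(E)=-1$ otherwise. Put $X=N-\frac12(1-\sigma)A$. Then $X=N$ at nonnegative energies and $X=-\bar N$ at negative ones. Because $\mathrm{Tr}\,J=0$,

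$$I_\downarrow=\mathrm{Tr}\,JX(W)+\mathrm{Tr}\,JX(\mathbb R\setminus W)-\tfrac12\int\sigma(E)\,\mathrm{Tr}\,JA(dE). \tag{5}$$

The first term is at most $2C_W$ by (a). The second is at most $2\varepsilon\sum'\|h_{xy}\|$ by (4).

The third term is the current of the filled Fermi sea, which need not vanish out of equilibrium. In its integral, $i[V,\chi]$ contributes at most $2m\sum'\|V_{xy}\|$. To treat $J_0$, define

$$s=\mathrm{sgn}\,H_0,\qquad F_E=\frac{\sigma(E)-s}{E-H_0}.$$

For $E\ge0$ we have $F_E=(\pi i)^{-1}\oint_{\gamma_-}G(\zeta)(E-\zeta)^{-1}d\zeta$. For $E<0$ the same formula holds with $\gamma_+$ and the opposite sign. In both cases $|E-\zeta|\ge w$, so

$$\|(F_E)_{xy}\|\le\frac{g_0|\gamma|}{\pi w}e^{-\kappa r_{xy}} .$$

Multiplying out and using $MF_E=\sigma-s$ gives the identity

$$\sigma(E)J_0=J_0s+i[s,\chi]M+M\,i[F_E,\chi]\,M. \tag{6}$$

We integrate its three terms against $A(dE)$ and take the trace.

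- By the sum rule, the first gives $\mathrm{Tr}\,J_0s$. This vanishes because $J_0$ is antisymmetric and $s$ is symmetric.
- The second involves only the blocks across the cut of $\int MA(dE)=\langle\{\xi,c^\dagger\}\rangle$. Single-cell terms do not contribute to these blocks, so they equal $V_{xy}$. The result is at most $2m\sum'\|V_{xy}\|$.
- By (4), the third is at most $2(g_0|\gamma|/\pi w)\sum'e^{-\kappa r_{xy}}\sqrt{u_xu_y}$.

Inserting these bounds in (5) gives (3). ∎

**Linear response.** Inequality (3) does not scale with the bias, so at small bias part (a) is more useful. For elastic, spin-conserving transport, let $A_L$ and $A_R$ be the parts of $A$ due to waves incident from the left and right. The minority transmission $\mathcal T$ satisfies $\mathrm{Tr}\,J(A_L-A_R)(dE)=\mathcal T(E)\,dE/\pi$. Taking $X=A_L-A_R$ gives

$$\int_W\mathcal T(E)\,dE\le2\pi C_W. \tag{7}$$

The gap window therefore contributes at most $(e^2/h)\,\pi C_W/(2k_BT)$ to the minority conductance, where $e^2/h$ is the conductance quantum.

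**Sharpness.** The constant in (7) cannot be reduced by more than a factor $\pi/2$. Take a chain with hopping $-\tau$ and a potential $-V_0=-2\tau\sinh\kappa$ on every $r$-th site, continued into both electrodes. At $E=-2\tau\cosh q$, measured from the band centre, the host has $G_{xy}=-e^{-q|x-y|}/(2\tau\sinh q)$. The Bloch condition is

$$2\tau\sinh q=\frac{V_0\sinh qr}{\cosh qr-\cos k}.$$

To leading order for large $r$, this gives an impurity band of width $4t$, with $t=V_0\tanh\kappa\;e^{-\kappa r}$, and weight $\tanh\kappa$ on each impurity. Choose $W$ to be this band. The left side of (7) is then $4t$. Each impurity has $u^W=V_0^2\tanh\kappa$, and neighbouring impurities have $g=e^{-\kappa r}/V_0$. Letting $d\to\infty$ and then $r\to\infty$ gives $C_W/t\to1$.

### 3.2 Films with random antisites

Let each core cell be the centre of a defect independently with probability $c$. Let $Z(\rho)$ be the number of lattice points within distance $\rho$ of a given one. Fix $0<\kappa'<\kappa$, and fix a length $\rho_0>2(a+r_0)$ that exceeds the cell diameter.

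Below, $K$ denotes constants that depend only on the host, $a$, $U$, $\kappa'$ and the bound on the hopping. They do not depend on $c$, $d$, $S$, $\rho$, $\lambda$, $\varepsilon$ or the state.

**Theorem 2.** *Let $\rho\ge\rho_0$, $d\ge3\rho$ and $\mu=cZ(\rho)<1$, and let the lateral periods exceed $2\rho$. There is a cut, determined by the defect positions alone, on which*

$$\frac{\mathbb E\,\sup|I_\downarrow|}{S}\le\frac{K}{1-\mu}\Big[\big(\lambda+e^{-\kappa'\rho/2}\big)^2+\mu^{d/\rho-3}+\varepsilon\Big]. \tag{8}$$

*The supremum is over all defect Hamiltonians, interfaces and stationary states allowed in Section 2.*

*Proof.* Put $q_x=\lambda+1$ on defective cells and $q_x=\lambda$ on regular ones. By Theorem 1,

$$|I_\downarrow|\le K{\sum}'e^{-\kappa r_{xy}}(q_xq_y+\varepsilon). \tag{9}$$

*Choice of the cut.* Call a centre with $z\le\rho$ a seed. Let $\mathcal C$ consist of the centres joined to a seed by a chain of centres with steps at most $\rho$, all lying in $z\le d-\rho$. Let $\mathcal C'$ be the part of $\mathcal C$ with $z>d-2\rho$. Take $\mathcal L$ to be the union of the half-space $z\le\rho/2$ and the balls of radius $\rho/2$ around the points of $\mathcal C$.

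The expected number of self-avoiding $n$-step chains starting at a seed is at most $KS\rho c\,\mu^n$. Reaching $\mathcal C'$ requires $n>d/\rho-3$. Since $c\rho^3\le K\mu\le K$,

$$\rho^2\,\mathbb E|\mathcal C|\le\frac{KS}{1-\mu},\qquad \rho^2\,\mathbb E|\mathcal C'|\le\frac{KS\,\mu^{d/\rho-3}}{1-\mu}. \tag{10}$$

For fixed $\eta>0$, the sum of $e^{-\eta r_{xy}}$ over $x$ inside and $y$ outside one ball is at most a constant times $\rho^2$. For the half-space it is at most a constant times $S$. Hence

$${\sum}'e^{-\eta r_{xy}}\le K_\eta\,(S+\rho^2|\mathcal C|). \tag{11}$$

In the same way, pairs with $x$ in a ball around a point of $\mathcal C'$ contribute at most $K\rho^2|\mathcal C'|$ to $\sum'e^{-\kappa r_{xy}}q_xq_y$.

*Separation of the remaining pairs.* Let $\mathcal S=\{z\le0\}\cup(\mathcal C\setminus\mathcal C')$. In every remaining pair, $x$ is within $\rho/2$ of $\mathcal S$ and $y$ is farther than $\rho/2$ from $\mathcal S$. Defective cells satisfy stronger conditions.

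- Suppose $x$ is defective. Either $z_x\le0$, or $x$ lies within $a$ of a centre $k$. In the second case $k$ is within $\rho$ of $\mathcal S$, so $k\in\mathcal C$. Also $k\notin\mathcal C'$, because pairs with $x$ in such a ball have been removed. Thus $x$ is within $a$ of $\mathcal S$.
- Suppose $y$ is defective. Either $z_y\ge d$, or $y$ lies within $a$ of a centre $k\notin\mathcal C$. Such a centre is farther than $\rho$ from $\mathcal S$, since otherwise it would belong to $\mathcal C$. Thus $y$ is at least $\rho-a$ from $\mathcal S$.

It follows that $r_{xy}\ge\rho/2-a$ if one cell of the pair is defective, and $r_{xy}\ge\rho-2a$ if both are. For every remaining pair, therefore,

$$e^{-\kappa'r_{xy}}q_xq_y\le K\big(\lambda+e^{-\kappa'\rho/2}\big)^2 .$$

Now use (11) with $\eta=\kappa-\kappa'$, and with $\eta=\kappa$ for the term in $\varepsilon$. Averaging with (10) gives (8). ∎

The same proof bounds $\mathbb E\sup C_W/S$ by the right side of (8) without $\varepsilon$. There $\lambda$ need only control the in-gap weights $u_x^W$. By (2), the constant is then independent of the strength of the on-site defect terms.

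To obtain the concentration dependence, fix $\mu_0<1$ and let $r_1$ be the circumradius of the Wigner–Seitz cell. Since $Z(\rho)\le4\pi(\rho+r_1)^3/3v$, the choice

$$\rho=(3\mu_0v/4\pi c)^{1/3}-r_1$$

gives $\mu\le\mu_0$. For small $c$ and $d\ge3\rho+\kappa\rho^2/\ln(1/\mu_0)$, (8) becomes

$$\boxed{\;\frac{\mathbb E\,\sup|I_\downarrow|}{S}\le\frac{K}{1-\mu_0}\left[\lambda^2+\varepsilon+\exp\left(-\kappa'\Big(\frac{3\mu_0v}{4\pi c}\Big)^{1/3}\right)\right]\;} \tag{12}$$

The first two terms are present without any defects. The last vanishes faster than every power of $c$, although resonant defects put a number of states proportional to $c$ into the gap.

### 3.3 B2 disorder compared with Co antisites

Supercell calculations indicate that a Co antisite creates a level near $E_F$, whereas Mn–Si and Mn–Ge exchanges do not [4]. We model this by two types of centre. Each cell is independently of type 1 with probability $c_1$, or of type 2 with probability $c_2$.

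Type 1 is unrestricted. An isolated centre $j$ of type 2 only adds a real, bounded one-body term $V_j$, supported within distance $a$. We assume that $H_0+V_j$ has no spectrum within $\Delta$ of $W$. Clusters of type 2 centres are unrestricted.

**Theorem 3.** *There are a length $R$ and a rate $\kappa'>0$, independent of the concentrations, with the following property. Put*

$$p=c_1+Z(R)\,c_2(c_1+c_2).$$

*If $\rho\ge\max(\rho_0,2R)$, $d\ge4\rho$, $\mu=pZ(2\rho)<1$ and the lateral periods exceed $2\rho$, then (8) holds with $d/\rho-3$ replaced by $d/(2\rho)-2$.*

In thick films the defect term is thus at most $\exp(-\mathrm{const}\cdot p^{-1/3})$. For pure type 2 disorder this is $\exp(-\mathrm{const}\cdot c_2^{-2/3})$.

*Proof.* Call a type 2 centre passive if no other centre lies within $R$ of it. Call all other centres active. We absorb the passive centres into a new host, $H'=H_0+\sum_{\rm passive}V_j$.

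To see that $H'$ keeps a gap, we use IMS localization [15]. Take $R>4a$ and choose functions with $\theta_0^2+\sum_j\theta_j^2=1$ and slopes at most $K/R$. Here $\theta_j$ equals 1 within $R/4$ of the passive centre $j$ and vanishes beyond $R/3$. With $\nu$ running over $0$ and the passive centres,

$$H'\theta_0=H_0\theta_0,\qquad H'\theta_j=(H_0+V_j)\theta_j,\qquad \sum_\nu\|[\theta_\nu,H']\psi\|^2\le(K/R)^2\|\psi\|^2 .$$

For $E\in W$ this gives

$$\|(H'-E)\psi\|\ge\Big(\sum_\nu\|(H'-E)\theta_\nu\psi\|^2\Big)^{1/2}-\frac KR\|\psi\|\ge\Big(\Delta-\frac KR\Big)\|\psi\| .$$

Fix $R$ so that $K/R\le\Delta/2$. Then $H'$ satisfies (1), with new constants that do not depend on the configuration.

We repeat the proof of Theorem 2 with host $H'$ and the active centres. Only (10) needs a new argument. A cell is an active centre with probability at most $p$, and these events are independent for cells more than $2R$ apart from one another.

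Join a point of $\mathcal C$ to a seed by a chain with the fewest steps. Non-consecutive points of this chain are more than $\rho\ge2R$ apart. Keep every second point, counting from the end. The resulting sequence starts in $z\le2\rho$, has steps at most $2\rho$, and involves independent events. The expected number of such sequences with $n$ steps is at most $KS\rho p\,\mu^n$. Reaching $\mathcal C'$ requires $n>d/(2\rho)-2$. This gives (10) with the stated exponent. ∎

### 3.4 Films with dephasing: the exponent 1/3 is optimal

Consider a non-interacting host that fills all $z$. Give each defective cell a bounded real on-site potential, and couple each of its orbitals to a reservoir, such as a semi-infinite chain. On $W$ this adds a block-diagonal self-energy $\mathcal V=\mathcal U-i\Gamma/2$. Here $\mathcal U$ is real, symmetric and bounded, and the scalar $\Gamma$ lies between two positive constants.

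The reservoirs in $z\le0$ and $z\ge d$ are the electrodes. Those in the core draw no net current at any energy. This is the standard probe model of dephasing [16], and it belongs to the class of Section 2. Constants may now also depend on the bounds on $\mathcal V$.

Let $\mathcal G(E)$ be the conductance of the classical network that joins every pair of defective cells by a conductance $\|G_{xy}(E)\|_2^2$.

**Theorem 4.** *For every configuration and every $E\in W$, the effective transmission satisfies*

$$K^{-1}\mathcal G(E)\le\mathcal T(E)\le K\,\mathcal G(E). \tag{13}$$

*Suppose also that $\|G_{xy}(E)\|\ge g_-e^{-\kappa_-r_{xy}}$ on $W$, and that $d\ge Kc^{-1/3}$. Then, for small $c$, with probability tending to one as both lateral periods grow in proportion,*

$$\mathcal T(E)\ge\frac{S}{Kd}\,e^{-Kc^{-1/3}}\qquad\text{for all }E\in W. \tag{14}$$

The extra hypothesis holds, for example, for a single band with negative nearest-neighbour hopping and $W$ below the band. In that case all terms in the path expansion of $G_{xy}$ have the same sign, and one shortest path gives the lower bound.

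*Proof.* Let $g$ be the restriction of $G(E)$ to the defective cells. The full Green function on these cells is $\mathbf G=(1-g\mathcal V)^{-1}g$. It exists because $\mathrm{Im}(\mathcal V^{-1}-g)$ is bounded below by a positive constant. The identity $\mathbf G-\mathbf G^\dagger=-i\Gamma\mathbf G\mathbf G^\dagger$ gives $\|\mathbf G\|\le2/\Gamma$.

The transmissions between reservoirs, $\Gamma^2\|\mathbf G_{xy}\|_2^2$, are symmetric. The zero-current conditions are therefore Kirchhoff's equations, and Dirichlet's principle gives

$$\mathcal T=\tfrac12\Gamma^2\min_\varphi\|[\mathbf G,\varphi]\|_2^2,\qquad \mathcal G=\tfrac12\min_\varphi\|[g,\varphi]\|_2^2 .$$

Here $\varphi$ is a real function of the cell, equal to 1 for $z\le0$ and to 0 for $z\ge d$. Since $\varphi$ commutes with $\mathcal V$,

$$[g,\varphi]=(1-g\mathcal V)\,[\mathbf G,\varphi]\,(1-\mathcal Vg).$$

The outer factors have norm at most $1+\|\mathcal V\|/\Delta$. Their inverses, $1+\mathbf G\mathcal V$ and $1+\mathcal V\mathbf G$, have norm at most $1+2\|\mathcal V\|/\Gamma$. This proves (13).

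For (14) we use a standard disjoint-crossing argument [17]. Divide the core into $n_z\times n\times n$ boxes, each with $\ell=\lceil(7/c)^{1/3}\rceil$ cells per side. A box contains no centre with probability at most $e^{-7}<2^{-10}$.

Consider one $n_z\times n$ slice. Suppose it has fewer than $n/2$ disjoint paths of occupied boxes between the electrodes. By Menger's theorem and planar duality, there is then a transverse path of $k\ge n$ boxes, with diagonal steps allowed, of which at least half are empty. The probability of this is at most

$$n_z\sum_{k\ge n}8^k\,2^k\,2^{-5k}=n_z\,2^{1-n}.$$

Hence, with probability tending to one, all $n$ slices contain at least $n/2$ disjoint crossings.

Choose one centre in each occupied box. A crossing with $k_i$ boxes has at most $2k_i$ links, each of conductance at least $b=g_-^2e^{-K\ell}$. In one slice $\sum_ik_i\le n_zn$, so the Cauchy–Schwarz inequality gives

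$$\sum_i\frac{b}{2k_i}\ge\frac{b\,n}{8n_z}.$$

Deleting all other links can only lower the conductance. Thus $\mathcal G\ge bn^2/(8n_z)\ge bS/(K\ell d)$, and (14) follows from (13). ∎

At zero temperature and a fixed bias inside $W$, this model has $\lambda=\varepsilon=0$. Take $d$ to be a sufficiently large multiple of $c^{-2/3}$. Then (12) and (14) both apply, and they show that the logarithm of the minority current density is of order $-c^{-1/3}$. The exponent in (12) therefore cannot be improved for the class considered. In this model there is also no positive concentration below which the minority conductivity vanishes.

### 3.5 Thin films and multilayers

For Co₂MnGe, the lattice parameter 0.5743 nm [1] gives $v=0.0474$ nm³. The length $(3v/4\pi c)^{1/3}$ in (12) is then 1.0 nm at one defect per hundred formula units, and 2.2 nm at one per thousand.

A film of about 100 nm is much thicker than this length. The 3 nm layers in the multilayers of [1] retain a core of only about 1.6 nm once the two dead layers are subtracted. At these concentrations they cannot satisfy $d\ge3\rho$ with $\rho$ near this length, so (12) gives them no protection. This supports the suggestion in [1] to use thick layers with the current perpendicular to the plane.

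## 4. Summary and conclusions

We have given a quantitative answer, within a general lattice model, to the question left open in [1]. The minority current inside a thick half-metallic film consists of at most an intrinsic part and a defect part bounded by $\exp(-\mathrm{const}\cdot c^{-1/3})$. This holds for resonant and inelastic defects, far from equilibrium, and for non-ferromagnetic interfaces. The exponent is optimal. Defects without a level near the Fermi energy enter only through close pairs, which raises the exponent to $2/3$.

The results have four limitations:

- They improve the conclusions about disorder in [1], not the growth of the films.
- We have not evaluated $\kappa$, $\lambda$ or $K$ for a real compound. At concentrations of a few percent, $\rho$ is comparable to the size of a defect. There Theorem 1 should be evaluated with calculated Green functions, since (12) is useful only at low concentration.
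- Converting the bound into a polarization requires the total current, which must be measured or calculated separately.
- The bounds concern a surface inside the film. Spin flips in a dead layer can still depolarize the current after it leaves the core, so a large magnetoresistance does not follow from them alone.
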